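\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\title{A Short Proof of Ho's Theorem on the Rational Cuspidal Divisor Class Group of $X_0(\mathfrak{p}^r)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\divisor}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Ci}{\mathbb{C}_\infty}
\newcommand{\OO}{\mathcal{O}(\Omega)^\ast}
\newcommand{\abcd}{\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mytheorem}{Main Theorem}

\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\begin{document}
\maketitle

\begin{abstract}
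Let $\p$ be a prime of $\Fq[T]$ and let $r\geq 2$. Ho decomposed the rational cuspidal divisor class group of the Drinfeld modular curve $X_0(\p^r)$ into cyclic groups with explicit generators. We write down a basis of the modular units with rational divisor, and find that their divisors form a triangular matrix. Ho's theorem, with his generators, then follows by comparing the indices of two lattices.
\end{abstract}

\section{Introduction}
\subsection{Notation}
\begin{tabular}{p{0.1\textwidth}p{0.78\textwidth}}
$A$, $K$ & = $\Fq[T]$ and its field of fractions\\
$K_\infty$ & = $\Fq((T^{-1}))$, with absolute value given by $|T|=q$\\
$\Ci$ & = completed algebraic closure of $K_\infty$\\
$\Omega$ & = $\Ci-K_\infty$\\
$\OO$ & = group of nowhere vanishing holomorphic functions on $\Omega$\\
$\Gamma_0(\n)$ & = $\{\abcd\in\GL_2(A) : c\equiv 0 \bmod \n\}$\\
$\p$ & = a monic irreducible polynomial of degree $\delta$, so $|\p|=q^\delta$\\
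$S$ & = set of monic polynomials of degree $<\delta$, so $\#S=\frac{|\p|-1}{q-1}$\\
$\varepsilon$ & = $\gcd(|\p|-1,q^2-1)$, i.e., $q^2-1$ for even $\delta$ and $q-1$ for odd $\delta$\\
$M(\p)$ & = $(|\p|^2-1)/(q^2-1)$\\
$N(\p)$ & = $(|\p|-1)/\varepsilon$
\end{tabular}

\subsection{Motivation}
Rational divisors of degree $0$ supported on the cusps of the classical curve $X_0(N)$ give rational torsion points of its Jacobian, and they are expected to give all of them. For prime $N$, Ogg \cite{Ogg} computed the group that they generate, and Mazur \cite{Mazur} confirmed the expectation. The group was later found by Ling \cite{Ling} for odd prime powers and by Yoo \cite{Yoo} for all $N$.

For monic $\n\in A$, the Drinfeld modular curve $X_0(\n)$ is a smooth projective curve over $K$ whose $\Ci$-points are $\Gamma_0(\n)\backslash(\Omega\cup\mathbb{P}^1(K))$; see \cite{GekelerBook}. Its cusps are the points coming from $\mathbb{P}^1(K)$. The classes of the Galois invariant divisors of degree $0$ supported on the cusps form the \emph{rational cuspidal divisor class group} $\CC(\n)$. Conjecturally, this group is again all of the rational torsion of the Jacobian. P\'al \cite{Pal} proved this for prime level, and Ho \cite{HoTorsion} proved it for prime power level away from $q(q-1)$. At prime level the group is described as follows.

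\begin{thm}[Gekeler {\cite[cor.~3.23]{Gekeler}}]\label{prime level}
The class of $[0]-[\infty]$ generates $\CC(\p)$ and has order $N(\p)$.
\end{thm}

Our purpose is to give a short proof of Ho's extension of this result to prime powers \cite[thm.~3.5]{Ho}. The divisors $C_i$, $D_0$ and $D_{r-1}$ in the statement are his. They are recalled in sections \ref{idea}, \ref{basis} and \ref{structure} respectively, and a bar denotes a divisor class.

\begin{mytheorem}[Ho; theorem \ref{main}]
For $r\geq2$ and $m:=\lfloor\frac{r-1}{2}\rfloor$,
$$\CC(\p^r)=\bigoplus_{i=1}^{m}\langle\overline{C_i}\rangle\ \oplus\bigoplus_{i=m+1}^{r-2}\langle\overline{C_i-|\p|C_{i+1}}\rangle\ \oplus\ \langle\overline{D_{r-1}}\rangle\oplus\langle\overline{D_0}\rangle.$$
The four kinds of summand have orders $|\p|^{r-i}M(\p)$, $|\p|^{i}M(\p)$, $M(\p)$ and $N(\p)$ respectively.
\end{mytheorem}

The proof in \cite{Ho} treats the generators one at a time. Each is expressed through the divisors of the functions $\Delta(\p^jz)$, where $\Delta$ is the Drinfeld discriminant. Upper bounds for the orders come from extracting roots, with cases according to parity. Lower bounds and independence come from tables of values of harmonic cochains on the Bruhat--Tits tree. The generator $D_{r-1}$ alone takes a computation in nine cases and an appendix.

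More recently, Ho \cite[thm.~1.3]{HoLigozat} found an analogue of Ligozat's criterion, which decides when a $\Delta$-quotient is the $(q-1)(q^2-1)$-th power of a modular function. The fact that no further roots occur at level $\p^r$ \cite[thm.~1.6]{HoLigozat} is derived there from the results of \cite{Ho}. We know of no other proof of Main Theorem. The one below uses no result of these two papers, and it does not use theorem \ref{prime level}.

\subsection{Idea of the proof}\label{idea}
Each cusp of $X_0(\p^r)$ is represented by a fraction $a/\p^i$ with $\p\nmid a$, for a unique $i$ with $0\le i\le r$. One calls $\p^i$ its \emph{height}. The cusps of a given height form one Galois orbit, and the only cusps of heights $1$ and $\p^r$ are $[0]$ and $[\infty]$; see \cite[\S6]{GekelerInv} and \cite[lemma 3.1]{PW}. Write $(P_{\p^i})$ for the sum of the cusps of height $\p^i$. The rational cuspidal divisors of degree $0$ then form a free abelian group with basis
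$$C_i:=(P_{\p^i})-\deg(P_{\p^i})\,[\infty]\qquad(0\le i\le r-1).$$
We have to find which of them are divisors of \emph{modular units}, that is, of rational functions on $X_0(\p^r)_{\Ci}$ whose zeros and poles are all cusps.

Put $\Delta_j(z):=\Delta(\p^jz)$. We replace the family $\Delta_0,\dots,\Delta_r$ by $\Delta_r,G_1,\dots,G_r$, where $G_j$ is an explicit $(q-1)(q^2-1)$-th root of $\Delta_j^{|\p|}/\Delta_{j-1}$. This root has nonzero weight, and it exists whatever the parity of $\delta$. Section \ref{prelim} establishes three properties.
\begin{enumerate}
\item All the $G_j$ have the same weight and the same character.
\item $G_j$ has order $0$ at the cusps of height $\p^i$ with $i<j$.
\item The exponents in a product of the $G_j$ can be read off from its absolute value on annuli centred at $0$.
\end{enumerate}
Together they give a basis of the modular units with rational divisor, and hence all the relations in $\CC(\p^r)$ at once (theorem \ref{relations}).

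Several ingredients have precedents. Gekeler \cite[\S3]{Gekeler} built roots of $\Delta$-quotients from division values and computed their characters; lemma \ref{root} is a variant of his construction. The slopes in section \ref{annuli} are, up to sign, values of van der Put's logarithmic derivative \cite{vdP}, which serves to rule out roots in both \cite{Gekeler} and \cite{Ho}. Computing a cuspidal group from an explicit basis of units is a familiar method for classical modular curves; see for instance \cite{Yang}. The simplification here comes from the choice of the $G_j$, for which the divisors are triangular and the test for roots is diagonal.

\section{Preliminaries}\label{prelim}
Until section \ref{structure} we allow any $r\geq1$. Put $\Gamma:=\Gamma_0(\p^r)$.

\subsection{A root $G_j$ of $\Delta_j^{|\p|}/\Delta_{j-1}$}
We recall some standard facts from \cite{GekelerBook}. The exponential
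$$e_\Lambda(x):=x\prod_{0\ne\lambda\in\Lambda}(1-x/\lambda)$$
of an $A$-lattice $\Lambda\subset\Ci$ is entire and $\Fq$-linear with kernel $\Lambda$. For $0\neq a\in A$, the function $e_A(ax)$ is a polynomial of degree $|a|$ in $e_A(x)$. If $\Lambda$ has rank $2$, then $e_\Lambda(Tx)=\phi_\Lambda(e_\Lambda(x))$ for a polynomial $\phi_\Lambda$ of degree $q^2$, whose leading coefficient is called $\Delta(\Lambda)$. For $c\in\Ci^\ast$,
$$e_{c\Lambda}(cx)=c\,e_\Lambda(x),\qquad \Delta(c\Lambda)=c^{1-q^2}\Delta(\Lambda).$$
The functions $\Delta(z):=\Delta(Az+A)$ and $e_{Az+A}(uz)$, for $u\in K-A$, belong to $\OO$. Near the cusp $\infty$, the function $\Delta(z)$ is a power series in $1/e_A(z)$ without constant term.

Let $\Lambda_j=\Lambda_j(z):=A\p^jz+A$, so that $\Delta_j(z)=\Delta(\Lambda_j)$. For $1\le j\le r$, define
$$G_j(z):=\prod_{s\in S}e_{\Lambda_j}(s\p^{j-1}z)^{-1}\in\OO.$$
For $\gamma=\abcd\in\Gamma$, let $\chi(\gamma):=(a\bmod\p)^{-\#S}$. The entry $a$ can be any polynomial prime to $\p$, and $(A/\p)^\ast$ is cyclic of order $(q-1)\#S$. So $\chi$ maps $\Gamma$ onto $\Fq^\ast$.

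\begin{lem}[cf. {\cite[\S3]{Gekeler}}]\label{root}
\begin{enumerate}
\item $G_j^{(q-1)(q^2-1)}=\Delta_j^{|\p|}/\Delta_{j-1}$ for $1\le j\le r$.
\item For $\gamma=\abcd\in\Gamma$,
\begin{align*}
\Delta_j(\gamma z)&=(cz+d)^{q^2-1}\Delta_j(z)&&(0\le j\le r),\\
G_j(\gamma z)&=\chi(\gamma)(cz+d)^{\#S}G_j(z)&&(1\le j\le r).
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
(1) The nonzero elements of $V:=e_{\Lambda_j}(\Lambda_{j-1})$ are the $|\p|-1$ values $\zeta\, e_{\Lambda_j}(s\p^{j-1}z)$ with $\zeta\in\Fq^\ast$ and $s\in S$. Hence
$$\psi(X):=X\prod_{0\ne v\in V}(1-X/v)$$
has degree $|\p|$ and leading coefficient $g=\pm G_j^{q-1}$. The entire functions $e_{\Lambda_{j-1}}$ and $\psi\circ e_{\Lambda_j}$ have the same zeros and the same derivative at $0$, so they are equal. Therefore $\psi\circ\phi_{\Lambda_j}=\phi_{\Lambda_{j-1}}\circ\psi$. Comparing leading coefficients gives $g\,\Delta_j^{|\p|}=\Delta_{j-1}\,g^{q^2}$. This is the claim, since $(-1)^{q^2-1}=1$ in $\Fq$.

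(2) As $\p^j\mid c$, we have $(cz+d)\Lambda_j(\gamma z)=A\p^j(az+b)+A(cz+d)=\Lambda_j(z)$. This gives the formula for $\Delta_j$, and also
$$e_{\Lambda_j(\gamma z)}(s\p^{j-1}\gamma z)=(cz+d)^{-1}e_{\Lambda_j(z)}(as\p^{j-1}z).$$
The set $S$ represents $(A/\p)^\ast/\Fq^\ast$. Thus $as\equiv\zeta_ss'\bmod\p$, where $\zeta_s\in\Fq^\ast$ and $s\mapsto s'$ permutes $S$, and the right side equals $(cz+d)^{-1}\zeta_s\,e_{\Lambda_j(z)}(s'\p^{j-1}z)$. Multiplying the congruences gives $\prod_s\zeta_s=\chi(\gamma)^{-1}$, and the formula for $G_j$ follows.
\end{proof}

\subsection{Orders at the cusps}
Let $x$ be a cusp of height $\p^i$, and choose $\gamma=\abcd\in\GL_2(A)$ with $c=\p^i$ such that $a/c$ represents $x$. For a meromorphic modular form $F$ for $\Gamma$ of type $0$ and weight $k\in(q^2-1)\Z$, one defines $\ord_xF$ as the order of $(cz+d)^{-k}F(\gamma z)$ in a local parameter of $X_0(\p^r)$ at $x$. The order of $\Delta$ is the ramification index of $x$ over the curve of level $1$. By \cite[(3.10)]{Gekeler}, it is
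$$w_i:=\ord_x\Delta=\begin{cases}|\p|^r,&i=0,\\(q-1)|\p|^{\max\{r-2i,0\}},&0<i<r,\\1,&i=r.\end{cases}$$
We define $\ord_xG_j\in\mathbb{Q}$ and $\divisor G_j$ by means of lemma \ref{root}(1). If a product of powers of the $\Delta_j$ and $G_j$ is $\Gamma$-invariant, then it is a modular unit and its divisor can be computed factor by factor. This is because some power of it is a product of powers of the $\Delta_j$.

\begin{lem}\label{orders}
At a cusp $x$ of height $\p^i$,
$$\ord_x\Delta_j=w_i|\p|^{2\min\{i,j\}-j},\qquad
\ord_xG_j=\begin{cases}0,&i<j,\\ \frac{w_i}{q-1}|\p|^{j-1}M(\p),&i\ge j.\end{cases}$$
\end{lem}

\begin{proof}
Let $\mu:=\min\{i,j\}$ and $y:=z/\p^j$. With $\gamma$ as above,
$$(cz+d)^{1-q^2}\Delta_j(\gamma z)=\Delta(\Lambda),\qquad\Lambda:=A\p^j(az+b)+A(cz+d).$$
Since $\gcd(\p^ja,c)=\p^\mu$, row reduction gives a basis $\p^\mu z+\beta$, $\p^{j-\mu}$ of $\Lambda$ with $\beta\in A$. So $\Delta(\Lambda)=\const\cdot\Delta(\p^{2\mu}y+\beta')$ with $\beta'\in K$, whereas $\Delta(z)=\Delta(\p^jy)$. Now $e_A(\p^{2\mu}y+\beta')$ and $e_A(\p^jy)$ are polynomials in $e_A(y)$ of degrees $|\p|^{2\mu}$ and $|\p|^j$. Expanding in $1/e_A(y)$, we obtain $\ord_x\Delta_j/\ord_x\Delta=|\p|^{2\mu-j}$.

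Consequently $|\p|\ord_x\Delta_j-\ord_x\Delta_{j-1}$ equals $0$ for $i<j$, and $w_i|\p|^{j-1}(|\p|^2-1)$ for $i\ge j$. Division by $(q-1)(q^2-1)$ gives the second formula.
\end{proof}

\subsection{Evaluation on annuli}\label{annuli}
For $k\in\Z$, the annulus $q^{-k-1}<|z|<q^{-k}$ lies in $\Omega$. A function $F\in\OO$ has no zeros there, so a single term of its Laurent series dominates throughout the annulus. Let $\sigma_k(F)\in\Z$ be the exponent of this term. Then $|F(z)|=\const\cdot|z|^{\sigma_k(F)}$ on the annulus, and the slope $\sigma_k:\OO\to\Z$ is a homomorphism that kills constants.

\begin{lem}\label{no roots}
Let $h\in\OO$ satisfy $h(\zeta z)=h(z)$ for all $\zeta\in\Fq^\ast$. If
$$h^n=\const\cdot\prod_{j=1}^rG_j^{b_j}$$
with integers $n\geq1$ and $b_j$, then $n$ divides every $b_j$.
\end{lem}

\begin{proof}
Let $0\ne a\in A$ with $|a|<|\p|^j$, and consider
$$F(z):=e_{\Lambda_j}(az)=az\prod_{0\ne cz+d\in\Lambda_j}\frac{(c-a)z+d}{cz+d}.$$
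On the $k$-th annulus we have $|z|\notin q^{\Z}$, so $|cz+d|=\max\{|cz|,|d|\}$ for all $c,d\in A$. A factor with $c\ne0$ has absolute value $1$, because $\p^j\mid c$ forces $|c-a|=|c|$. A factor with $c=0$ has absolute value $\max\{1,|az/d|\}$. Letting $d=0$ account for the initial factor $az$, we find
$$\sigma_k(F)=\#\{d\in A:|d|<|az|\}=q^{\max\{\deg a-k,\,0\}}.$$
Put $\tau_k:=\sigma_{k-1}-(q+1)\sigma_k+q\,\sigma_{k+1}$. The last formula gives
$$\tau_k(F)=\begin{cases}q-1,&\deg a=k,\\0,&\deg a\neq k.\end{cases}$$
The function $G_j^{-1}$ is the product of these $F$ over $a=s\p^{j-1}$ with $s\in S$. Such an $a$ has degree $(i-1)\delta$ exactly when $s=1$ and $i=j$. Applying $\tau_{(i-1)\delta}$ to the hypothesis therefore gives
$$n\,\tau_{(i-1)\delta}(h)=-(q-1)\,b_i\qquad(1\le i\le r).$$
Since $h(\zeta z)=h(z)$, only exponents divisible by $q-1$ occur in the Laurent series of $h$ on each annulus. So $q-1$ divides every $\sigma_k(h)$, hence every $\tau_k(h)$, and $n\mid b_i$.
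\end{proof}

\section{Main Theorem}
\subsection{The relations in $\CC(\p^r)$}\label{basis}
Put $n_i:=\max\{i,r-i\}$, so that $w_i=(q-1)|\p|^{n_i-i}$ for $0<i<r$. Define
$$D_0:=C_0+(q-1)\sum_{i=1}^{r-1}|\p|^{\max\{2i-r,0\}}C_i,\qquad
R_j:=|\p|^{j-1}\sum_{i=j}^{r-1}|\p|^{n_i-i}C_i$$
for $1\le j\le r$. In particular $R_r=0$.

\begin{thm}\label{relations}
Modulo constants, the modular units on $X_0(\p^r)$ with rational divisor form a free abelian group with basis
$$U:=\Delta_r^{N(\p)}G_r^{-(q-1)(q^2-1)/\varepsilon},\qquad G_j/G_r\quad(1\le j\le r-1).$$
Their divisors are $\divisor U=N(\p)D_0$ and $\divisor(G_j/G_r)=M(\p)R_j$.
\end{thm}

\begin{proof}
By lemma \ref{root}(2), each $G_j/G_r$ is $\Gamma$-invariant. By the same lemma, a product $\Delta_r^{\alpha}G_r^{-\ell}$ with $\alpha,\ell\in\Z$ is $\Gamma$-invariant exactly when its weight is $0$ and $\chi^\ell=1$, that is, when
$$(q^2-1)\,\alpha=(|\p|-1)\,\frac{\ell}{q-1}\qquad\text{and}\qquad\frac{\ell}{q-1}\in\Z.$$
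By the definition of $\varepsilon$, the invariant products of this form are precisely the powers of $U$.

A divisor of degree $0$ is determined by its part away from $[\infty]$, and $G_r$ has order $0$ away from $[\infty]$. The stated divisors can thus be read off from the orders of $\Delta_r$ and $G_j$ in lemma \ref{orders}. They are triangular with respect to $C_0,\dots,C_{r-1}$, so the $r$ units are independent.

Now let $f$ be any modular unit with rational divisor. Put $\alpha:=\ord_{[0]}f$ and $h:=f\Delta_r^{-\alpha}$. Since $\ord_{[0]}\Delta_r=1$, the divisor of $h$ is a combination of $(P_\p),\dots,(P_{\p^r})$. By lemma \ref{orders}, the divisors of $G_1,\dots,G_r$ are a triangular basis of the $\mathbb{Q}$-span of these. Hence there are $n\ge1$ and $b_j\in(q-1)(q^2-1)\Z$ such that $\Phi:=h^n\prod_jG_j^{-b_j}$ has divisor $0$. The weight of $\Phi$ is $k(q^2-1)$ for some $k\in\Z$. Then $\Phi/\Delta^k$ is a rational function on $X_0(\p^r)$ with divisor $-k\divisor\Delta$. Taking degrees gives $k=0$, so $\Phi$ is constant.

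The function $h$ is invariant under $z\mapsto\zeta z$, because $\left(\begin{smallmatrix}\zeta&0\\0&1\end{smallmatrix}\right)\in\Gamma$. Lemma \ref{no roots} now shows that each $b_j/n$ is an integer. As $\Omega$ is connected,
$$f=\const\cdot\Delta_r^\alpha\prod_{j=1}^rG_j^{b_j/n}.$$
After dividing $f$ by a constant and by powers of the units $G_j/G_r$, we are left with a $\Gamma$-invariant product $\Delta_r^\alpha G_r^{-\ell}$. We saw that this is a power of $U$.
\end{proof}

\begin{Rem}
For $r=1$ we have $D_0=[0]-[\infty]$, and we recover theorem \ref{prime level}.
\end{Rem}

\subsection{The structure of $\CC(\p^r)$}\label{structure}
From now on $r\ge2$. Let $m:=\lfloor\frac{r-1}2\rfloor$ and $m':=\lfloor\frac r2\rfloor=r-1-m$. Then $n_i=r-i$ for $i\le m$, and $n_i=i$ for $i>m$. Put
$$D_i:=\begin{cases}C_i,&1\le i\le m,\\C_i-|\p|C_{i+1},&m+1\le i\le r-2.\end{cases}$$
The remaining generator of \cite[\S3.2]{Ho} is $D_{r-1}:=C_1$ if $r=2$. For $r\ge3$, the four cases of its definition can be collected as
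\begin{align*}
D_{r-1}:={}&C_{r-1}+(|\p|^{r-2}-|\p|^r)D_1+\sum_{i=2}^m\bigl((1-|\p|)|\p|^{r-2i}+|\p|^{r-1}-|\p|^{r-2}\bigr)D_i\\
&+\sum_{i=m+1}^{r-2}\bigl(|\p|^{m'}-|\p|^{i-m}+1+\theta_i|\p|^i\bigr)D_i,
\end{align*}
where the integers $\theta_i$ are listed below. Their values play no part in the proof.
$$\begin{array}{c|cccc}
r\bmod4&0&1&2&3\\\hline
i\text{ even}&|\p|-2&-1&-|\p|&-1\\
i\text{ odd}&-|\p|&1-2|\p|&-|\p|&-1
\end{array}$$
In this notation, Main Theorem reads as follows.

\begin{thm}\label{main}
For every prime $\p$ and every $r\geq 2$, we have $\CC(\p^r)=\bigoplus_{i=0}^{r-1}\langle\overline{D_i}\rangle$, where
\begin{enumerate}
\item $\overline{D_i}$ has order $|\p|^{n_i}M(\p)$ for $1\le i\le r-2$;
\item $\overline{D_{r-1}}$ has order $M(\p)$;
\item $\overline{D_0}$ has order $N(\p)$.
\end{enumerate}
\end{thm}

Consider the lattices
$$L:=\bigoplus_{i=1}^{r-1}\Z C_i\ \supseteq\ R:=\bigoplus_{j=1}^{r-1}\Z R_j.$$
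We need one lemma, which is verified in section \ref{last}.

\begin{lem}\label{membership}
The lattice $R$ contains $|\p|^{n_i}D_i$ for $1\le i\le r-2$, and it contains $D_{r-1}$.
\end{lem}

\begin{proof}[Proof of theorem \ref{main}]
Since $D_0\in C_0+L$, the group of rational cuspidal divisors of degree $0$ is $\Z D_0\oplus L$. By theorem \ref{relations},
\begin{equation}\label{presentation}
\CC(\p^r)=\bigl(\Z D_0/N(\p)\Z D_0\bigr)\oplus\bigl(L/M(\p)R\bigr).
\end{equation}
The divisors $D_1,\dots,D_{r-2},C_{r-1}$ are unitriangular with respect to $C_1,\dots,C_{r-1}$, and $D_{r-1}-C_{r-1}$ is an integral combination of $D_1,\dots,D_{r-2}$. So $D_1,\dots,D_{r-1}$ is a basis of $L$. By lemma \ref{membership}, $R$ contains
$$R':=\bigoplus_{i=1}^{r-2}\Z\,|\p|^{n_i}D_i\ \oplus\ \Z D_{r-1}.$$
The $R_j$ are triangular with respect to the $C_i$, with diagonal entries $|\p|^{n_j-1}$. As $n_{r-1}=r-1$, we get
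$$[L:R]=\prod_{j=1}^{r-1}|\p|^{n_j-1}=\prod_{j=1}^{r-2}|\p|^{n_j}=[L:R'].$$
Hence $R=R'$. Substituting this in \eqref{presentation} proves the theorem.
\end{proof}

\begin{Rem}
The theorem remains true with the simpler divisor $|\p|^{r-2}C_{r-1}=R_{r-1}$ in place of $D_{r-1}$. Indeed, its class is killed by $M(\p)$. Modulo the other summands it equals $|\p|^{r-2}\overline{D_{r-1}}$, and $|\p|$ is prime to $M(\p)$.
\end{Rem}

\subsection{Proof of lemma \ref{membership}}\label{last}
The definition of the $R_j$ gives
$$|\p|^{n_i}C_i=|\p|R_i-R_{i+1}\in R\qquad(1\le i\le r-1).$$
This proves the first assertion for $i\le m$. For $m<i\le r-2$, it follows from $|\p|^{n_i}D_i=|\p|^{n_i}C_i-|\p|^{n_{i+1}}C_{i+1}$.

If $r=2$, then $D_{r-1}=R_1$. Let $r\ge3$. By the first assertion, we may reduce the coefficient of each $D_i$ in the definition of $D_{r-1}$ modulo $|\p|^{n_i}$. It is therefore enough to show that $R$ contains
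$$D':=|\p|^{r-2}C_1+(1-|\p|)\sum_{i=2}^m|\p|^{r-2i}C_i+\sum_{i=m+1}^{r-2}\kappa_i\,(C_i-|\p|C_{i+1})+C_{r-1},$$
where $\kappa_i:=|\p|^{m'}-|\p|^{i-m}+1$. Note that $\kappa_{r-1}=1$. So the coefficient of $C_{m+1}$ in $D'$ is $\kappa_{m+1}=1-|\p|+|\p|^{m'}$, and for $m+2\le i\le r-1$ the coefficient of $C_i$ is
$$\kappa_i-|\p|\kappa_{i-1}=(1-|\p|)(1+|\p|^{m'}).$$
On the other hand,
\begin{align*}
R_1-R_2&=|\p|^{r-2}C_1+(1-|\p|)\sum_{i=2}^m|\p|^{r-2i}C_i+(1-|\p|)\sum_{i=m+1}^{r-1}C_i,\\
R_{m+1}-R_{m+2}&=|\p|^m\Bigl(C_{m+1}+(1-|\p|)\sum_{i=m+2}^{r-1}C_i\Bigr).
\end{align*}
Comparing coefficients, we obtain
$$D'=(R_1-R_2)+|\p|^{m'-m}(R_{m+1}-R_{m+2}),$$
which lies in $R$ because $m'\ge m$. \qed

\end{document}
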